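# Exodromy by restriction to simplices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the topological exodromy theorem of Porta and Teyssier, with general coefficients and with functoriality in all stratified maps. The inverse equivalence is written down directly: it sends a constructible sheaf to its sections over exit simplices. The proof uses no van Kampen theorem, no monodromy theorem, and no analysis of factorizations of exit paths. We also show that over a noetherian poset any presentable coefficients are allowed, and that over a general poset stability of the coefficients does not suffice.

## 1. Introduction

### Definitions and statement

A *stratified space* is a continuous map $X\to P$ to a poset whose open sets are the upward closed subsets. Its fibres $X_a$ are the *strata*. A *stratified map* is a commutative square of continuous maps. The simplex $|\Delta^n|$, with first vertex $v_0$, is stratified over $[n]$ by $t\mapsto\max\{i:t_i\neq0\}$. The stratified maps $|\Delta^n|\to X$ form a simplicial set $\mathrm{Exit}(X)$.

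The cone $C(L)$ consists of the open set $L\times(0,\infty)$ and a vertex $*$, which has the neighbourhood basis $C_\varepsilon(L)=\{*\}\cup(L\times(0,\varepsilon))$. We call $X$ *conically stratified* if every point of every $X_a$ has an open neighbourhood isomorphic over $P$ to some $Z\times C(L)$. Here $L$ is stratified over $P_{>a}$, and $Z\times\{*\}$ lies over $a$. In this case $\mathrm{Exit}(X)$ is an $\infty$-category [HA, A.6.4], denoted $\Pi_\infty(X,P)$ in [PT]. We will not need this fact.

Let $\mathcal S$ be the $\infty$-category of spaces, and let $\mathcal E$ be a presentable $\infty$-category. **Throughout, "sheaf" means hypersheaf.** Thus $\mathrm{Sh}(X;\mathcal E)\simeq \mathrm{Sh}(X;\mathcal S)\otimes\mathcal E$ consists of the presheaves $F$ for which every $\mathrm{Map}(e,F(-))$ is a hypercomplete sheaf of spaces. Pullbacks and constant sheaves are taken in this sense. A sheaf is *constructible* if its restriction to each stratum is locally constant. These sheaves form a full subcategory $\mathrm{Cons}(X;\mathcal E)$, and pullback along stratified maps preserves constructibility.

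For $G\colon\mathrm{Exit}(X)\to\mathcal E$, define a presheaf on $X$ by
$$\psi G(U)=\lim_{\mathrm{Exit}(U)}G .$$
For a stratified map $f\colon Y\to X$, put $f^*G=G\circ\mathrm{Exit}(f)$.

**Theorem.** *Let $X\to P$ be conically stratified with locally weakly contractible strata, and let $\mathcal E$ be presentable.*

**(a)** *The construction $\psi$ is a fully faithful functor*
$$\psi\colon\mathrm{Fun}(\mathrm{Exit}(X),\mathcal E)\longrightarrow\mathrm{Cons}(X;\mathcal E).$$
*Its image consists of the sheaves $F$ such that $\mathrm{Map}(e,F(-))$ is constructible for all $e\in\mathcal E$.*

**(b)** *For every stratified map $f\colon Y\to X$ between such spaces, the canonical map $f^*\psi G\to\psi f^*G$ is invertible.*

**(c)** *The functor $\psi$ is an equivalence provided that*

> **(C)** *the restriction functors $\mathrm{Sh}(X;\mathcal E)\to\mathrm{Sh}(X_a;\mathcal E)$, for $a\in P$, are jointly conservative.*

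**(d)** *The functor $\psi$ is an equivalence if $\mathcal E$ is compactly assembled. It is also an equivalence, for any presentable $\mathcal E$, if $P$ is noetherian, that is, has no infinite ascending chain.*

### Earlier work

The idea of exodromy is MacPherson's, and Treumann [Tr] proved a 2-categorical version. Lurie [HA, A.9.3] treated $\mathcal E=\mathcal S$ for noetherian $P$ and for $X$ paracompact and locally of singular shape. Lejay [Le] deduced from this a version for certain non-noetherian posets. For conically *smooth* spaces there are other proofs [AFT], [Vo], which use the smooth structure.

The best known result in the conical setting is that of Porta and Teyssier [PT, Theorem 5.4.1 and Proposition 6.2.3]. It consists of (c), together with (b) under hypothesis (C). I know of no other proof in this generality. The extension [HPT2] to non-conical stratifications, which also treats compactly assembled coefficients, takes their theorem as an input. Recent papers such as [CL] and [DHST] quote it.

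The proof in [PT, §§3–5] has four main ingredients:

1. Lurie's van Kampen theorem for exit paths [HA, A.7.1].
2. The monodromy theorem for locally weakly contractible spaces [HPT1].
3. A description of the left adjoint $\Phi$ of $\psi$ by a correspondence, with a calculus of exchange transformations.
4. The compatibility of $\Phi$ with restriction to strata. This is the key step. It rests on showing that certain $\infty$-categories of factorizations of exit paths are cofiltered.

### What is new

The main contribution is a proof that uses none of these four ingredients. For a constructible sheaf $F$, we define a functor $TF$ on exit paths by
$$(\sigma\colon|\Delta^n|\to X)\ \longmapsto\ \Gamma(|\Delta^n|,\sigma^*F).$$
This commutes with all pullbacks by construction, so the difficulty in ingredient 4 does not arise. Naturality then reduces the equivalence $F\simeq\psi TF$ to the case of a point. The geometric work consists of contracting a cone (Lemma 2) and a Mayer–Vietoris argument on a cube (Lemma 3). The monodromy theorem and the sheaf property of $\psi G$ are consequences of the proof.

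Two further statements appear to be new. The first is the noetherian case of (d) with no condition on $\mathcal E$.

The second is a counterexample. The introduction of [PT] summarizes the hypothesis on $\mathcal E$ as "stable or compactly assembled". In the stable case, however, (C) is verified there only for noetherian $P$ [PT, Remark 5.4.2]. Part (d) covers both that case and the compactly assembled case. Section 6 shows that the statement for stable $\mathcal E$ and arbitrary $P$ is false.

**Sources of ideas.** Taking sections over singular simplices is the classical construction of cochains with local coefficients, and the argument follows the pattern of acyclic models [EM]. Comparing hypersheaves with cochains on stalks appears in [Pe] and [HPT1]. The conical part of Lemma 2 is in [PT, §2.1] and is reproved here. For sheaves of spaces, Lemma 3 is a known instance of homotopy invariance; we give a direct proof for all $\mathcal E$. In the étale setting, [vD] also obtains van Kampen as a consequence of exodromy.

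## 2. Standard facts

We use the formal properties of sheaves recalled in [HPT1, §1]. There is a sheafification functor $A\mapsto A^+$. The pullback $f^*$ is left adjoint to $f_*$ and is the sheafification of the presheaf pullback. Stalks $A_x=\operatorname{colim}_{U\ni x}A(U)$ are unchanged by sheafification and pullback. We write $\underline e$ for the constant sheaf on $e$.

Say that $F$ *inverts* an inclusion $U\subset V$ if $F(V)\to F(U)$ is invertible. Sheaves turn increasing unions into limits. They also satisfy Mayer–Vietoris, which we use in the following form:

**(MV)** If a sheaf inverts $U\cap V\subset V$, then it inverts $U\subset U\cup V$.

Beyond formal category theory, the proof of (a)–(c) quotes three facts. None concerns stratifications.

**(F1)** *A map of sheaves of spaces is invertible if it is invertible on stalks* [HA, A.3.9]. By applying $\mathrm{Map}(e,-)$, it follows that a map of $\mathcal E$-valued sheaves is invertible if it is invertible on a basis of open sets.

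**(F2)** *If $W\subset\mathbb R^k$ is nonempty and convex and $K\in\mathcal S$, then $K\to\Gamma(W,\underline K)$ is invertible.* This is homotopy invariance with constant coefficients [HA, §A.2]. Hypercompleteness is automatic on subsets of $\mathbb R^k$ [HTT, 7.2.1.12, 7.2.3.6].

**(F3)** (Joyal) *Let $K$ be a simplicial set, with category of simplices $\Delta_{/K}$. Restriction along the natural first-vertex map $(\Delta_{/K})^{\mathrm{op}}\to K$ identifies $\mathrm{Fun}(K,\mathcal E)$ with the full subcategory of presheaves on $\Delta_{/K}$ that invert the maps preserving the first vertex.* This is [St, Theorem 1.3], applied to $K^{\mathrm{op}}$. Since this restriction is fully faithful and preserves constant diagrams, it does not change the limit of a diagram.

For general $\mathcal E$, stalks need not detect equivalences. We therefore fix a presentation of $\mathcal E$ as a reflective full subcategory of $\widehat{\mathcal E}=\mathrm{Fun}(\mathcal K,\mathcal S)$, with $\mathcal K$ small [HTT, 5.5.1.1]. Facts (F1) and (F2) hold for $\widehat{\mathcal E}$, objectwise in $\mathcal K$.

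**Lemma 1.**

(i) *Let $f\colon Y\to X$ be continuous, and let $A\to f_*B$ be a map of $\mathcal E$-valued presheaves. Suppose that all the maps $A_{f(y)}\to B_y$ are invertible when stalks are formed in $\widehat{\mathcal E}$. Then $f^*(A^+)\to B^+$ is invertible in $\mathrm{Sh}(Y;\mathcal E)$.*

(ii) *Let $F\in\mathrm{Sh}(Z\times C;\mathcal E)$, let $c\in C$, and let $i(z)=(z,c)$. Suppose that $F$ inverts $W\times N\subset W\times C$ for all $W$ in a basis of $Z$ and all $N$ in a basis of open neighbourhoods of $c$. Then $F(W\times N)\to(i^*F)(W)$ is invertible for these $W$ and $N$.*

(iii) *Fact (F2) holds with coefficients in $\mathcal E$.*

*Proof.* (i) The conclusion says that $\mathrm{Map}(B,H)\to\mathrm{Map}(A,f_*H)$ is invertible for every $\mathcal E$-valued sheaf $H$ on $Y$. By (F1), this holds even for $\widehat{\mathcal E}$-valued sheaves $H$.

For the other two parts, observe the following. If a pullback formed with coefficients in $\widehat{\mathcal E}$ takes values in $\mathcal E$, then it has the universal property of the pullback with coefficients in $\mathcal E$.

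(ii) Work in $\widehat{\mathcal E}$. On stalks, the map of sheaves $F(-\times C)\to i^*F$ is
$$\operatorname{colim}_{W}F(W\times C)\to\operatorname{colim}_{W,N}F(W\times N).$$
It is therefore invertible. In particular $i^*F$ takes values in $\mathcal E$, and the claim follows.

(iii) For $e\in\mathcal E$, the $\widehat{\mathcal E}$-valued constant sheaf on $W$ has value $e$ on every nonempty convex open subset. Every open subset has a cover by these, and their finite intersections are convex or empty. So all values of this sheaf are limits of objects of $\mathcal E$, and hence lie in $\mathcal E$. ∎

## 3. Two lemmas on contraction

### Functors

Call a point $x$ a *centre* of a stratified space $U$ if $\lim_{\mathrm{Exit}(U)}G\to G(x)$ is invertible for every functor $G$ with presentable target. Call a stratified space *good* if its strata are locally weakly contractible and each point is a centre of arbitrarily small open neighbourhoods.

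Open subsets of a good space are good. So are open subsets of its strata, since every point of a trivially stratified, weakly contractible space is a centre.

**Lemma 2.** *A conically stratified space with locally weakly contractible strata is good. The simplex $|\Delta^n|$ is good, and $v_0$ is a centre of it.*

*Proof.* Suppose that $h\colon[0,1]\times U\to U$ is continuous and satisfies
$$h(0,u)=h(t,x)=x,\qquad h(1,u)=u,$$
and that $h(t,u)$ lies in the stratum of $u$ for $t>0$. Then $h$ induces a map
$$\Delta^1\times\mathrm{Exit}(U)\to\mathrm{Exit}(|\Delta^1|)\times\mathrm{Exit}(U)\to\mathrm{Exit}(U).$$
Composing with $G$ gives a natural map $\mathrm{const}_{G(x)}\to G$. This map is the identity at $x$, and it is the identity when $G$ is constant. These are the triangle identities that make evaluation at $x$ right adjoint to the constant diagram functor. So $x$ is a centre.

Scaling the radius gives such an $h$ on $C_\varepsilon(L)$, with $x=*$. Moreover
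$$\mathrm{Exit}(W\times C_\varepsilon(L))=\mathrm{Sing}(W)\times\mathrm{Exit}(C_\varepsilon(L)).$$
If $W$ is weakly contractible, the first factor is a contractible Kan complex, so every point $(w,*)$ is a centre. Such sets form a neighbourhood basis in a conical chart. This proves the first claim.

On $|\Delta^n|$, whose strata are convex, use $h(t,u)=(1-t)x+tu$. This works on any ball about $x$ on which the nonzero coordinates of $x$ remain nonzero. For $x=v_0$ it works on the whole simplex. ∎

### Sheaves

**Lemma 3.** *For every $F\in\mathrm{Cons}(|\Delta^n|;\mathcal E)$, the map $\Gamma(|\Delta^n|,F)\to F_{v_0}$ is invertible.*

*Proof.* Let $I=[0,1]$. Dropping $t_0$ and rescaling rays from the origin identifies $|\Delta^n|$ with $I^n$ and $v_0$ with $0$. For $S\subset\{1,\dots,n\}$, the cell
$$I_S=\{t\in I^n: t_i=0\iff i\in S\}$$
lies in a single stratum. So $F$ is locally constant on each cell.

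An *interval* will mean a nonempty connected open subset of $I$, and a *box* is a product of intervals. An inclusion of boxes is *neutral* if, in each coordinate, either both intervals contain $0$ or neither does. Say that $F$ is *rigid* on an open set $U$ if it inverts all neutral inclusions of boxes contained in $U$. It suffices to show that $F$ is rigid on $I^n$, since it then inverts all the inclusions $[0,\varepsilon)^n\subset I^n$.

*Rigidity is local.* Suppose that $F$ is rigid near each point of $U$. Changing one coordinate at a time, we need only consider a neutral inclusion $B\times J'\subset B\times J$ in $U$, where $J'\subset J$ are intervals.

Write $J$ as an increasing union of intervals $J_m$ that meet $J'$ and have closure in $J$. By passage to the limit, it suffices to treat the neutral inclusions $J'\cap J_m\subset J_m$. We may therefore assume that $B\times\overline J\subset U$.

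Let $b\in B$. By compactness of $\overline J$, there is $\delta>0$ such that $F$ is rigid on $W\times H$ for every box $W\subset B$ containing $b$ and every interval $H\subset J$, both of diameter less than $\delta$. We can pass from $J'$ to $J$ in finitely many steps $K\subset K\cup H$, where $H$ is such an interval, meets $K$, and does not contain $0$. Each inclusion $K\cap H\subset H$ is neutral. By (MV), $F$ inverts $W\times J'\subset W\times J$.

These boxes $W$ form a basis of $B$. By (F1), the map $F(-\times J)\to F(-\times J')$ of sheaves on $B$ is invertible. So $F$ is rigid on $U$.

*The sheaf $F$ is rigid near each $x\in I_S$.* We use induction on $|S|$. Choose a box $Z\subset(0,1]^{S^c}=I_S$ containing $x$ such that $F|_Z$ is constant, and put $U=Z\times I^S$. Points of $U\setminus(Z\times0)$ have fewer than $|S|$ vanishing coordinates. By induction and locality, $F$ is rigid on this open set, which is empty when $S=\varnothing$.

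The remaining boxes in $U$ are the $W\times N$ with $W\subset Z$ and $0\in N\subset I^S$. Shrinking one factor $J$ of $N$ to an interval $J'\ni0$ does not change $F(W\times N)$. This follows from (MV) for $J=J'\cup(J\setminus0)$, because $J'\setminus0\subset J\setminus0$ gives a neutral inclusion away from $Z\times0$. Hence $F$ inverts $W\times N\subset W\times I^S$.

Lemma 1(ii) now identifies $F(W\times N)$ naturally with $(F|_Z)(W)$. By Lemma 1(iii), the constant sheaf $F|_Z$ inverts every inclusion of boxes. So $F$ inverts all inclusions between boxes in $U$ that meet $Z\times0$. In a neutral inclusion, either both boxes meet $Z\times0$ or neither does. Thus $F$ is rigid on $U$.

By locality, $F$ is rigid on $I^n$. ∎

## 4. Proof of (a), (b) and (c)

We prove these statements for all good spaces. We do not yet know that $\psi G$ is a sheaf, so put $\Psi G=(\psi G)^+$.

Write $\Delta_X$ for the category of simplices of $\mathrm{Exit}(X)$. It maps to the category $\mathrm{Str}_{/X}$ of stratified spaces over $X$. By (F3), we regard a functor $G$ on $\mathrm{Exit}(X)$ as a presheaf on $\Delta_X$. Its right Kan extension to a presheaf on $\mathrm{Str}_{/X}$ is
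$$(f\colon Y\to X)\ \longmapsto\ \lim_{\Delta_Y^{\mathrm{op}}}f^*G\ \simeq\ \lim_{\mathrm{Exit}(Y)}f^*G. \tag{1}$$
On the open subsets of $Y$, this presheaf is $\psi f^*G$. The maps $f^{-1}(U)\to U$ therefore give a map $\psi G\to f_*\psi f^*G$, and hence
$$\beta_f\colon f^*\Psi G\longrightarrow\Psi f^*G .$$
The maps $\beta_f$ are obtained from the single functor (1) by adjunction. They are thus natural in $G$ and coherently compatible with composition.

**Step 1. The map $\beta_f$ is invertible when $X$ and $Y$ are good.**

The projection $\psi G(U)\to G(x)$ is invertible for a cofinal set of neighbourhoods $U$ of $x$. So it identifies the stalk of $\psi G$ at $x$, formed in $\widehat{\mathcal E}$, with $G(x)$. The same holds on $Y$. Under these identifications, $(\psi G)_{f(y)}\to(\psi f^*G)_y$ is the identity of $G(f(y))$. Now apply Lemma 1(i).

**Step 2. The sheaf $\Psi G$ is constructible.**

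Let $Z$ be a weakly contractible open subset of a stratum, and let $p\colon Z\to\mathrm{pt}$ be the projection. Since $\mathrm{Exit}(Z)$ is a contractible Kan complex, $G|_Z\simeq p^*e$ for some $e\in\mathcal E$. Applying Step 1 twice gives
$$(\Psi G)|_Z\simeq\Psi(p^*e)\simeq p^*\Psi(e)=\underline e .$$

**Step 3. The functor $T$.**

A constructible sheaf $F$ defines a presheaf on $\mathrm{Str}_{/X}$ by
$$(f\colon Y\to X)\ \longmapsto\ \Gamma(Y,f^*F). \tag{2}$$
Let $TF$ be its restriction to $\Delta_X$. By Lemma 3, the map $TF(\sigma)\to F_{\sigma(v_0)}$ is invertible for every simplex $\sigma$. Hence $TF$ inverts the maps preserving the first vertex. By (F3), we obtain a functor
$$T\colon\mathrm{Cons}(X;\mathcal E)\longrightarrow\mathrm{Fun}(\mathrm{Exit}(X),\mathcal E).$$
By construction, $TF(x)=F_x$ and $Tf^*\simeq f^*T$.

**Step 4. There is a natural equivalence $T\Psi G\simeq G$.**

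For $\sigma\colon|\Delta^n|\to X$ in $\Delta_X$, consider the maps
$$T\Psi G(\sigma)=\Gamma(|\Delta^n|,\sigma^*\Psi G)\xrightarrow{\ \beta_\sigma\ }\Gamma(|\Delta^n|,\Psi\sigma^*G)\longleftarrow\Gamma(|\Delta^n|,\psi\sigma^*G)\longrightarrow G(\sigma).$$
The middle map is sheafification. The last is the counit of the Kan extension (1), that is, projection to the identity simplex of $|\Delta^n|$. All three maps are natural in $\sigma$ and $G$.

The first map is invertible by Step 1, since $|\Delta^n|$ is good. The last is invertible because $G(\sigma)\simeq G(\sigma(v_0))$ and $v_0$ is a centre.

For the middle map, compare both terms with the common stalk $G(\sigma(v_0))$ at $v_0$. The global sections of $\psi\sigma^*G$ map invertibly to this stalk because $v_0$ is a centre. The global sections of $\Psi\sigma^*G$ do so by Step 2 and Lemma 3. So the middle map is invertible too.

**Step 5. There is a natural map $\eta_F\colon F\to\Psi TF$ that is invertible on every stratum.**

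The presheaf (2) maps to the right Kan extension of its restriction to $\Delta_X$. Explicitly, restricting sections to simplices gives
$$\Gamma(Y,f^*F)\longrightarrow\lim_{\sigma\in\Delta_Y^{\mathrm{op}}}\Gamma(|\Delta^n|,\sigma^*f^*F). \tag{3}$$
On open subsets of $X$, this is a map $F\to\psi TF$. Let $\eta_F$ be its composite with $\psi TF\to\Psi TF$. Naturality of (3) for the maps $f^{-1}(U)\to U$ says that
$$\beta_f\circ f^*\eta_F\simeq\eta_{f^*F}.$$
By Step 1, it follows that for a map $f$ of good spaces, $f^*\eta_F$ is invertible if and only if $\eta_{f^*F}$ is.

On a point, $\eta_e$ is the identity of $e$. Pulling back along $Z\to\mathrm{pt}$ shows that $\eta$ is invertible for every constant sheaf on a good space $Z$. Each stratum of $X$ is covered by open subsets $Z$ on which $F$ is constant. Pulling back along $Z\to X$ shows that $\eta_F|_Z$ is invertible. Hence $\eta_F$ is invertible on every stratum.

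Under (C), the map $\eta_F$ is therefore invertible. Together with Step 4, this shows that **under (C), the functors $\Psi$ and $T$ are inverse equivalences.**

**Step 6. The presheaf $\psi G$ is already a sheaf.**

Since $\mathrm{Map}(e,\psi G(-))=\psi\,\mathrm{Map}(e,G(-))$, we may assume that $\mathcal E=\mathcal S$. Then (C) holds on every open set $U$ by (F1), so $\Psi$ is fully faithful on $U$. It also preserves the terminal object $*$. By Yoneda's lemma, the sheafification map
$$\psi G(U)=\mathrm{Map}(*,G|_U)\longrightarrow\mathrm{Map}(*,\Psi(G|_U))=\Psi G(U)$$
is the map induced by $\Psi$ on mapping spaces. It is therefore invertible.

Thus $\psi=\Psi$ for every $\mathcal E$. Step 1 now gives (b), and Steps 4 and 5 give (c).

For (a), apply $\mathrm{Fun}(\mathcal K,-)$ to the equivalence for $\mathcal S$. This shows that $\psi$ identifies $\mathrm{Fun}(\mathrm{Exit}(X),\widehat{\mathcal E})$ with the $\widehat{\mathcal E}$-valued sheaves whose components are all constructible. If $G$ takes values in $\mathcal E$, then so does $\psi G$. The converse holds because $G(x)\simeq\psi G(U)$ when $x$ is a centre of $U$. Finally, the components of an $\mathcal E$-valued sheaf $F$ have the form $\mathrm{Map}(e,F(-))$, and for $F=\psi G$ all sheaves of this form are constructible by Step 2. This proves (a). ∎

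**Remark.** The functor $\psi$ is the functor $\Psi^{\mathrm{hyp}}_{X,P}$ of [PT], and their $\Phi^{\mathrm{hyp}}_{X,P}$ is its left adjoint. Under (C), this left adjoint necessarily restricts to the inverse $T$ on constructible sheaves. So it is their adjunction that we have shown to be an equivalence. We also recover their formula $\Phi(F)(x)\simeq F_x$ for constructible $F$.

## 5. Proof of (d)

**Compactly assembled coefficients.** We show that stalks detect equivalences, which implies (C).

Suppose first that $\mathcal E$ is compactly generated. The functors $\mathrm{Map}(e,-)$ with $e$ compact preserve sheaves and stalks, and they are jointly conservative. So the claim follows from (F1).

A compactly assembled presentable $\mathcal E$ is a retract, through colimit-preserving functors, of a compactly generated $\mathcal E'$ [SAG, §21.1.2]. Tensoring with $\mathrm{Sh}(X;\mathcal S)$ gives a functor $\mathrm{Sh}(X;\mathcal E)\to\mathrm{Sh}(X;\mathcal E')$ that commutes with stalks. It has a retraction, so it is conservative. The claim for $\mathcal E$ follows from that for $\mathcal E'$.

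**Noetherian posets.** Let $F$ be constructible, and suppose that $\eta\colon F\to F'=\psi TF$ is not invertible. Choose $a\in P$ maximal such that $\eta$ is not invertible on the open set $X_{\geq a}$. Then $\eta$ is invertible on $X_{>a}=\bigcup_{b>a}X_{\geq b}$.

Take a conical chart $Z\times C(L)$ at a point of $X_a$, and an open set $W\subset Z$. The inclusion
$$W\times L\times(0,\varepsilon)\ \subset\ W\times L\times(0,\infty)$$
induces a categorical equivalence on $\mathrm{Exit}$, so $F'$ inverts it. Both sets lie in $X_{>a}$, so $F$ inverts it too. By (MV), both sheaves invert $W\times C_\varepsilon(L)\subset W\times C(L)$.

Lemma 1(ii) now identifies the value of $\eta$ on $W\times C_\varepsilon(L)$ with the value of $\eta|_{X_a}$ on $W$. The latter is invertible by Step 5. The sets $W\times C_\varepsilon(L)$, together with the open subsets of $X_{>a}$, form a basis of $X_{\geq a}$. So $\eta$ is invertible on $X_{\geq a}$ by (F1), a contradiction. Hence $\psi$ is essentially surjective, and it is fully faithful by (a). ∎

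## 6. Stability alone does not suffice

**Proposition.** *There are a conically stratified metric space $X$, whose strata are manifolds, and a stable presentable $\mathcal E$, such that $\psi$ is not essentially surjective onto $\mathrm{Cons}(X;\mathcal E)$.*

*Proof.* Let $X$ be the set of finitely supported sequences in $[0,\infty)$, with the supremum metric $d$. Stratify it by support, over the poset of finite subsets $S\subset\mathbb N$. Then
$$X_S=(0,\infty)^S,\qquad X_{\geq S}\cong X_S\times C(L_S),$$
where $L_S$ consists of the sequences of norm one that vanish on $S$. So $X$ is conically stratified. Every stratum is nowhere dense.

Let $\mathbb B$ be the complete Boolean algebra of regular open subsets of $X$, and let $\mathcal Y$ be the $\infty$-topos of hypersheaves on the locale $\mathbb B$. The map $r(U)=\operatorname{int}\overline U$, from open subsets of $X$ to $\mathbb B$, preserves finite meets and all joins. It therefore induces a left exact, colimit-preserving functor $r^*\colon\mathrm{Sh}(X;\mathcal S)\to\mathcal Y$.

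Let $\mathcal E$ be the $\infty$-category of spectrum objects of $\mathcal Y$. Choose a nonzero object $M\in\mathcal E$, for example the constant Eilenberg–Mac Lane sheaf on $\mathbb Z$. Using the cotensoring of $\mathcal E$ over $\mathcal Y$, put
$$F(U)=M^{r^*U},\qquad\text{that is,}\qquad F(U)(b)=M(b\wedge r(U))\quad\text{for }b\in\mathbb B .$$
The functor $M^{r^*(-)}$ takes colimits in $\mathrm{Sh}(X;\mathcal S)$ to limits, so $F\in\mathrm{Sh}(X;\mathcal E)$. It is nonzero because $F(X)=M$.

We claim that $F|_{X_S}=0$ for every $S$. The presheaf pullback of $F$ to $X_S$ sends an open set $W$ to
$$Q=\operatorname{colim}_{U\supset W}F(U)\in\mathcal E .$$
Put $V_\varepsilon=\{x:d(x,X_S)>\varepsilon\}$. The neighbourhoods $U$ of $W$ that are disjoint from $V_\varepsilon$ are cofinal. For these we have $r(U)\wedge r(V_\varepsilon)=\varnothing$, so $F(U)$ restricts to zero on $r(V_\varepsilon)$. Restriction preserves colimits, so $Q$ also restricts to zero there.

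The union of the $V_\varepsilon$ is dense in $X$, so the $r(V_\varepsilon)$ cover the locale $\mathbb B$. Hence $Q=0$, which proves the claim.

Thus $F$ is constructible and all its stalks vanish. If $F\simeq\psi G$, then $G(x)\simeq F_x=0$ for all $x$, and so $F=0$. This is a contradiction. ∎
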